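\documentclass{amsart}
\usepackage{amssymb}

\swapnumbers
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\PP{\mathbb P}
\def\Fp{\bar{\mathbb F}_p}
\def\tA{\tilde{\mathbf A}}
\def\ba{\mathbf a}
\def\bb{\mathbf b}
\def\bv{\mathbf v}
\def\bm{\mathbf m}
\let\sminus\smallsetminus
\let\ge\geqslant
\let\le\leqslant

\begin{document}

\title{Zariski $k$-plets of binary trees: topology and Galois action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in all large degrees, the plane curves in each of Degtyarev's two principal series of Zariski $k$-plets have a single embedded topological type. Thus, one topological type of irreducible curves can contain exponentially many equisingular deformation families. We also show that the underlying trigonal curves, in particular the Davenport--Stothers triples, have Galois orbits of superpolynomial size.
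\end{abstract}

\keywords{Zariski pair, trigonal curve, braid monodromy, disk embedding theorem, Davenport--Stothers triple}

\subjclass[2020]{Primary: 14H50; Secondary: 57K40, 14H57}

\maketitle

\section{Introduction}

\subsection{The problem and principal results}
In~\cite{D1}, Degtyarev used binary trees to construct exponentially many equisingular deformation families of plane curves with the same combinatorial data. His two principal series are as follows.

\begin{itemize}
\item[I.] For $m\ge8$, with $k=[(m-2)/2]$ and $\epsilon=m-2k-2$, there are
$$Z(m)=\frac1k\binom{2k-2}{k-1}\binom{k}{[k/2]}\binom{[k/2]}{\epsilon}$$
families of irreducible curves of degree~$m$ with fundamental group~$\Z_m$.
\item[II.] For $m\ge8$, there are $R(m)=\frac1{m-5}\binom{2m-12}{m-6}$ families of curves of degree~$m$ with two components and fundamental group~$\Z$.
\end{itemize}

That paper leaves two questions open: whether the curves can be told apart topologically, and whether the rigid curves behind the construction are Galois conjugate. Our principal result answers the first question for both series in all large degrees.

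\begin{theorem}\label{th.main}
There is an integer~$m_0$ with the following property. If $C$, $C'$ are curves of the same degree $m\ge m_0$, both in Series~I or both in Series~II, then there is a homeomorphism $(\PP^2,C)\to(\PP^2,C')$ preserving the orientations of the plane and of the curves.
\end{theorem}

Ren and Shustin~\cite{RS} call two curves an \emph{anti-Zariski pair} if their embeddings are homeomorphic but they are not deformation equivalent. All the examples in~\cite{RS}, including those going back to Kharlamov and Kulikov~\cite{KK}, are pairs of complex conjugate curves. The authors ask whether there is an anti-Zariski pair of irreducible curves whose families are not complex conjugate. The growth of $Z(m)$ and~$R(m)$ gives the following answer.

\begin{corollary}
For any $1<c<2$ and all large~$m$, there are more than $c^{3m/2}$ deformation families of irreducible plane curves of degree~$m$ with the same embedded topological type. For curves with two components, there are more than~$c^{2m}$. In particular, the answer to the question of~\cite{RS} is affirmative. \qed
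\end{corollary}

The second question, repeated in~\cite[Problem~1.2.7]{D2}, concerns two series of maximal trigonal curves in the Hirzebruch surface~$\Sigma_k$. Their singular fibers are
\begin{equation}\label{eq.series}
\tA_{5k-3}+\tA_0^{**}+k\tA_0^*\qquad\text{or}\qquad\tA_{5k-2}+(k+1)\tA_0^*.
\end{equation}

\begin{theorem}\label{th.Galois}
For all large~$k$, each of the series~\eqref{eq.series} contains a curve with at least
$$G(k)=\exp\bigl(0.4\sqrt{k\log k}\,\bigr)$$
pairwise non-isomorphic Galois conjugates.
\end{theorem}

The curves of the second series in~\eqref{eq.series} correspond to \emph{Davenport--Stothers triples} $(f,g,f^3-g^2)$, which are triples of polynomials of degrees $2k$, $3k$, and $k+1$. Their fields of definition have been studied since~\cite{BCHS}; see~\cite{PZ} for references.

\begin{corollary}\label{cor.Galois}
For all large~$k$, there is a Davenport--Stothers triple with $\deg f=2k$ that cannot be defined over a number field of degree less than~$G(k)$. At least $G(k)$ of the rigid plane curves of degree $2k+1$ in~\cite[\S8]{D1} are Galois conjugate to each other.
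\end{corollary}

Theorem~\ref{th.main} is proved in~\ref{proof.main}; the last two statements are proved in~\ref{proof.Galois}. We do not estimate~$m_0$, and our homeomorphisms are not claimed to be smooth. The bound~$G(k)$ is superpolynomial, but it falls short of the exponential growth suggested in~\cite{D1}.

\subsection{Earlier work and tools}
The transcendental lattices of the elliptic surfaces given by the second series in~\eqref{eq.series} are positive definite and independent of the tree~\cite{D2}. On the other hand, the braid monodromies of these curves are not Hurwitz equivalent, so that the surfaces are distinct under \emph{fiberwise} homeomorphisms preserving the orientations~\cite{D3}. This leaves open the existence of homeomorphisms that ignore the fibration.

We show that an elementary change of the tree becomes a Hurwitz equivalence once a single pair of mutually inverse half-twists is inserted into the monodromy. Geometrically, the pair is a $1$-handle attached to the curve, \emph{cf.}~Kamada~\cite{Kamada}. To remove this handle, we find another, topological one in the part of the curve that has not been moved.

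The use of Freedman's theorem to compress an algebraic curve is due to Rudolph~\cite{Rudolph}. Stabilization followed by cancellation is a known approach to surfaces with cyclic group; see Sunukjian~\cite{Sunukjian} and Conway and Powell~\cite{CP}. The algebraic cancellation in~\cite{CP} needs three hyperbolic summands. In our case, the form of the trigonal curve is positive semidefinite at $t=-1$, and Series~II provides only one blow-up to offset this. We therefore cancel geometrically, using one summand. It is constructed over $\Z[t^{\pm1}]$ by a sums of squares argument of the kind familiar from real algebraic geometry.

For Theorem~\ref{th.Galois}, we glue a large dessin $p$-adically from small ones. The idea of reading the ramification of the field of moduli from $p$-adic distances between vertices appears in Zapponi~\cite{Zapponi}.

\subsection{Contents of the paper}
Section~\ref{S.curves} describes the curves and puts their monodromy into a normal form. Section~\ref{S.flips} contains the Hurwitz moves. In Section~\ref{S.form}, we compute an equivariant intersection form and construct the vector needed for the cancellation, which is carried out in Section~\ref{S.cancel}. Section~\ref{S.Galois} treats the Galois action and is independent of Sections~\ref{S.flips}--\ref{S.cancel}. It ends with a few open problems.

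\section{The curves and their monodromy}\label{S.curves}

\subsection{The construction}\label{construction}
A \emph{tree} is either a single leaf or an ordered pair $T=(T',T'')$ of trees; $|T|$ is its number of leaves. A tree with $k\ge2$ leaves determines an irreducible trigonal curve $B_T\subset\Sigma_k$, disjoint from the exceptional section~$E$; see~\cite[\S7]{D1}. The singular fibers of~$B_T$ are:
\begin{itemize}
\item[--] $k$ simple vertical tangents, one for each leaf;
\item[--] an inflectional vertical tangent~$F_0$, over the point $0$ of the base;
\item[--] a fiber~$F_\infty$ through a singular point $y^2=x^{5k-2}$, over~$\infty$.
\end{itemize}
The plane curves are obtained by $k-1$ elementary transformations, followed by the contraction of~$E$; see~\cite[\S\S7.2, 7.4]{D1}. In both series, one blow-up center is a point of $F_0\sminus(B_T\cup E)$.

In Series~I, there are also centers in $[k/2]$ of the simple tangents. Of these, $\epsilon$ lie outside $B_T\cup E$ and the others lie on the branches transversal to the fibers. The remaining $[(k-3)/2]$ centers lie on~$B_T$, in distinct nonsingular fibers.

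In Series~II, one has $k=m-5$. The remaining $k-2$ transformations are centered at the singular point of~$B_T$ and at its successive images. The last image of~$F_\infty$ is added to the curve.

We give each leaf one of three \emph{labels}, according to whether its fiber contains no center, a center on the curve, or a center outside the curve. Leaves of the first kind are called \emph{plain}. In both series, at least half of the leaves are plain.

\subsection{The normal form}
Let $a=\sigma_1$ and $b=\sigma_2$ be the generators of the braid group~$\mathbb B_3$, let $\Delta^2=a^2ba^2b$ be its central element, and put $v_n=a^nba^{-n}$. The relation $aba=bab$ implies
\begin{equation}\label{eq.rel}
v_nv_{n+1}=v_{n+1}a=av_n,\qquad v_nv_{n+2}=\Delta^2a^{-4},\qquad ba^3b=\Delta^2a^{-1}ba^{-1}.
\end{equation}
A system of paths from a base point to the singular fibers, disjoint except at the base point, represents the braid monodromy by a sequence of braids, called a \emph{factorization}. A \emph{Hurwitz move} replaces adjacent factors $(g,h)$ with $(h,h^{-1}gh)$ or $(ghg^{-1},g)$. It changes only the path of the factor that is conjugated. Labels travel with their factors. Two factorizations are \emph{equivalent} if they differ by Hurwitz moves and a global conjugation.

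Define a set $P(T)\subset[0,5|T|-5]$ of integers by
$$P(\text{leaf})=\{0\},\qquad P(T',T'')=\bigl(P(T')+1\bigr)\cup\bigl(P(T'')+5|T'|-1\bigr).$$
Let $T[u]$ be the sequence of the braids $v_{n+u}$, $n\in P(T)$, in the order of increasing~$n$. We say that this \emph{block} starts at~$u$ and ends at $u'=u+5|T|-5$. By induction, using the last relation in~\eqref{eq.rel}, the product of its factors is
\begin{equation}\label{eq.product}
\Delta^{2|T|-2}\,a^u\,b\,a^{-u'}.
\end{equation}
Move a factor from left to right across the block, leaving the block unchanged. By~\eqref{eq.rel} and~\eqref{eq.product}, the factor is transformed as follows:
\begin{equation}\label{eq.pass}
a\mapsto v_{u'+1},\qquad v_{u-1}\mapsto a,\qquad v_{u-2}\mapsto v_{u'+2}.
\end{equation}

The next lemma is a version of the description of the monodromy in~\cite{D3}.

\begin{lemma}
The monodromy of~$B_T$ is represented by the factorization
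\begin{equation}\label{eq.normal}
\bigl(T[0],\ av_{5k-4},\ a^{5k-2}\bigr),
\end{equation}
where the last two factors belong to~$F_0$ and~$F_\infty$.
\end{lemma}

\begin{proof}
We take for $T'$ and~$T''$ the right and left branches in the pictures of~\cite{D1}. By~\cite[\S7.1]{D1}, the monodromy is $(\bm(T),ab,a^{5k-2})$, where
$$\bm(\text{leaf})=(v_{-1}),\qquad\bm(T',T'')=\bigl(a^{-1}\bm(T'')a,\ b\,\bm(T')b^{-1}\bigr).$$
We claim that Hurwitz moves take $\bm(T)$ to $T[4-5|T|]$. By induction, the first part becomes $T''[3-5|T''|]$. Its product~$g$ satisfies $gb=\Delta^{2|T''|}a^{1-5|T''|}$. Hence, moving the second part to the left turns it into $T'[5-5|T|]$, as claimed. It remains to conjugate everything by~$a^{5k-4}$.
\end{proof}

From now on, the leaves of~$T$ are identified with the factors of~$T[0]$, in their order.

\subsection{Braided curves}\label{braided}
A \emph{braided curve} is a compact subset $S\subset\Sigma_k\sminus E$ which is a smooth triple covering of the base outside finitely many fibers. In each of these fibers it has one ramification point, given in oriented fiberwise coordinates by
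$$y^2=x,\qquad y^2=\bar x,\qquad y^3=x,\qquad\text{or}\qquad y^2=x^{5k-2}.$$
The last two models occur once each, over~$0$ and~$\infty$. We orient~$S$ by means of the projection. We also equip it with blow-up centers as in~\ref{construction}, together with fiberwise complex coordinates in which $S$ is analytic near the centers. For an algebraic curve, these coordinates are chosen holomorphic.

The following statement is standard, \emph{cf.}~\cite{KT}.

\begin{lemma}\label{lem.model}
Suppose that two braided curves have equivalent labeled factorizations and the same number of centers in nonsingular fibers. Then they are related by an orientation preserving fiberwise diffeomorphism of $(\Sigma_k,E)$ that respects the centers and is holomorphic near the centers and the singular point.
\end{lemma}

\begin{proof}
Outside the singular fibers, we have two bundles of spheres with four marked points and the same monodromy in $\mathbb B_3/\Delta^2$. Such bundles are isomorphic. Over a small circle about a singular fiber, the isomorphism differs from an identification of the local models by an element centralizing the local monodromy. In $\mathbb B_3/\Delta^2$, the centralizers of $a^n$, $n\ne0$, and of~$ab$ are generated by~$a$ and~$ab$, respectively. These generators are realized by automorphisms of the models that multiply~$y$, near the ramification point, by a root of unity. Hence, the isomorphism extends.

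Each center varies in a connected set: its fiber with $S\cup E$ removed, a single point, or the unramified part of~$S$. Thus, a fiberwise isotopy matches the centers, and then the coordinates near them.
\end{proof}

Let $\hat\Sigma$ be the result of all the blow-ups. A diffeomorphism as in the lemma lifts to~$\hat\Sigma$. For algebraic curves, it descends to a homeomorphism of the planes.

Remove from~$\hat\Sigma$ the section~$E$, the whole fiber over~$\infty$, and the proper transforms of the fibers through the centers. What remains is a bundle $X\to\C$ with fiber~$\C$. The proper transform of~$S$ cuts out a smooth surface $\Phi\subset X$. For $U\subset\C$, we denote by $X_U$ and~$\Phi_U$ the parts over~$U$.

\begin{lemma}\label{lem.group}
If $U$ is an open disk containing~$0$, or $U=\C$, then $\Phi_U$ is connected and $\pi_1(X_U\sminus\Phi_U)=\Z$, generated by a meridian.
\end{lemma}

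\begin{proof}
This is the argument of~\cite[\S5.2]{D1}. The monodromy about~$F_0$ permutes the sheets transitively, so $\Phi_U$ is connected. The group is generated by three meridians in a generic fiber. A local section through the center in~$F_0$ avoids~$S$ and lifts to~$X$. Hence, the meridians are fixed by the monodromy about~$F_0$, which is~$ab$ in a suitable basis. This makes them equal. Finally, $H_1(X_U\sminus\Phi_U)=\Z$ by duality, as $X_U$ is contractible.
\end{proof}

\section{Flips}\label{S.flips}

\subsection{One additional pair of factors}
A \emph{flip} of a labeled tree replaces a subtree $((T_1,T_2),T_3)$ with $(T_1,(T_2,T_3))$, or conversely. A \emph{swap} exchanges the labels of two consecutive leaves. The leaves of~$T_1$ and~$T_3$ in a flip, and the two leaves in a swap, are called \emph{active}. All other leaves are \emph{passive}.

\begin{proposition}\label{prop.flip}
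Let two labeled trees differ by a flip or a swap. Then their factorizations~\eqref{eq.normal} become equivalent after one pair $(a,a^{-1})$ of adjacent plain factors is inserted into each. The equivalence consists of Hurwitz moves that do not change the paths to~$F_0$ and to the passive leaves.
\end{proposition}

\begin{proof}
Let $D_1,D_2,D_3$ be the blocks of the subtree $((T_1,T_2),T_3)$, and let $D_2$ start at~$u$ and end at~$u'$. By the definition of~$P$, the blocks after the flip are $D_1^-,D_2,D_3^-$, where $D^-=a^{-1}Da$. The block~$D_1^-$ ends at $u-4$, and $D_3^-$ starts at $u'+3$. All other factors are unchanged. Using~\eqref{eq.rel} and~\eqref{eq.pass}, we obtain
\begin{align*}
(D_1,a,a^{-1},D_2,D_3)
&\sim(a,D_1^-,a^{-1},D_2,D_3)\\
&\sim(D_1^-,v_{u-3},a^{-1},D_2,D_3)\\
&\sim(D_1^-,a^{-1},v_{u-2},D_2,D_3)\\
&\sim(D_1^-,v_{u-2},v_{u-1}^{-1},D_2,D_3)\\
&\sim(D_1^-,D_2,v_{u'+2},a^{-1},D_3)\\
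&\sim(D_1^-,D_2,v_{u'+2},D_3^-,a^{-1})\\
&\sim(D_1^-,D_2,D_3^-,a,a^{-1}).
\end{align*}
The factors of~$D_2$ are never conjugated.

For a swap of $v_i$ and~$v_j$, start with
$$(v_i,a,a^{-1},v_j)\sim(v_i,a,v_{j-1},a^{-1}).$$
If $ghg=hgh$, three Hurwitz moves take $(g,h)$ to itself and exchange the two labels. This applies to $(v_i,a)$ and to $(a,v_{j-1})$. Hence, the labels of the first three factors can be permuted arbitrarily. Exchange the first and third labels, and undo the initial move.
\end{proof}

\subsection{Small flips}
Assume that $k\ge8$, and let $r=[k/4]$. A flip is \emph{small} if it has at least $r$ passive leaves.

\begin{lemma}\label{lem.chain}
Any two labeled trees occurring in the same series and degree are connected by flips and swaps, each having at least $r$ plain passive leaves.
\end{lemma}

\begin{proof}
Every swap has at least $k/2-2\ge r$ plain passive leaves. Thus, the labels can be rearranged at will, and it suffices to connect the unlabeled trees by small flips. A flip is small if $|T_2|\ge r$, or if it takes place in a subtree with at most $k-r$ leaves. Since flips connect all trees of a given size, such a subtree can be given any shape.

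Consider a subtree $(T',T'')$ with $2r\le|T'|\le k-r$. We can reshape~$T'$ into $(T_1,T_2)$ with $|T_1|=r$, and then pass to $(T_1,(T_2,T''))$ by a small flip. Call this operation, or its mirror image, a \emph{transfer}. Call a subtree \emph{balanced} if both its branches have at least $r$ leaves.

Take the minimal subtree with more than $k-r$ leaves. If it is not balanced, a transfer makes it so. If $(T_1,T_2)$ is balanced and its parent is $((T_1,T_2),T_3)$, a small flip makes the parent balanced; the other case is symmetric. Proceeding to the root, we make the whole tree balanced. One of its branches has at least $2r$ leaves, so at most two transfers give a tree whose first branch has exactly $r$ leaves. Both branches of such a tree can be reshaped arbitrarily.
\end{proof}

\section{The intersection form}\label{S.form}

\subsection{Notation}\label{notation}
Let $\Lambda=\Z[t^{\pm1}]$, with the involution $\bar t=t^{-1}$. We regard the elements of $\Lambda_+=\Z[t+t^{-1}]$ as real functions on the unit circle. Put $|c|^2=c\bar c$ and
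$$s=-t,\qquad\{n\}=(1-s^n)/(1-s).$$

Let $U$ be as in Lemma~\ref{lem.group}. Denote by~$W$ the complement of an open tubular neighborhood of~$\Phi_U$ in~$X_U$, and by~$\tilde W$ its infinite cyclic covering. Then $\partial\tilde W=\Phi_U\times\R$, and the module $M_U=H_2(\tilde W,\partial\tilde W)$ fits into the exact sequence
$$0\to H_2(\tilde W)\to M_U\overset\partial\to H_1(\Phi_U)\to0.$$
Since $t$ acts trivially on the last term, $(1-t)M_U\subset H_2(\tilde W)$. Using the $\Lambda$-valued intersection pairing, define
$$\kappa(x,y)=\bigl((1-t)x\bigr)\cdot y,\qquad x,y\in M_U.$$
The form $(1-\bar t)\kappa$ is Hermitian, so that $\kappa(y,x)=-t\,\overline{\kappa(x,y)}$. Hence,
$$q(x)=\kappa(x,x)/(1-t)$$
belongs to~$\Lambda_+$. For an absolute class~$x$, one has $q(x)=x\cdot x$. For a disk whose boundary is embedded in $\Phi_U\times\{0\}$, the value~$q$ is its intersection with a parallel copy, the boundary being pushed along~$\Phi_U$. At $t=1$, the form~$\kappa$ is, up to sign, the intersection index $\partial x\cdot\partial y$ in~$\Phi_U$: indeed, $(1-t)x$ projects to the torus $\partial x\times S^1$.

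If $\kappa(x,y)=1$, then, for any $c\in\Lambda$,
\begin{equation}\label{eq.q}
q(y+cx)=q(y)+|c|^2q(x)+\frac{c-t\bar c}{1-t}.
\end{equation}
The last term equals~$c$ for $c\in\Lambda_+$, and it equals~$2n$ for $c=n(1-t)$, $n\in\Z$.

\subsection{The computation}
For a finite set $P\subset\Z$, let
$$M(P)=\Bigl\{x\in\Lambda^P\Bigm|\sum x_i=\sum x_i\{i\}=0\Bigr\},$$
with the form
\begin{equation}\label{eq.form}
\kappa(x,y)=-\sum_ix_i\bar y_i-\sum_{i>j}x_i\bar y_j\bigl(1-s+s\{i-j\}\bigr).
\end{equation}
This module with its form depends on~$P$ only up to translation. If $P_1,P_2\subset P$ have disjoint convex hulls, then $M(P_1)$ and $M(P_2)$ are orthogonal in~$M(P)$.

\begin{lemma}\label{lem.thimbles}
Suppose that $U$ contains the paths to plain factors $v_i$, $i\in P$, of a factorization, and that these factors occur in increasing order. Then there is a homomorphism $M(P)\to M_U$ preserving~$\kappa$. There is also a class $e\in M_U$ orthogonal to its image, with $q(e)=-|1-t^3|^2$.
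\end{lemma}

\begin{proof}
Let $V$ be the first homology, relative to the boundary, of the fiber of~$\tilde W$ over the base point. It is the reduced Burau module, freely generated by lifts $\ba,\bb$ of the arcs of the half-twists $a,b$. It carries the pairing $\langle v,v'\rangle=\pm((1-t)v)\cdot v'$, \emph{cf.}~\cite{Squier}. The class $(1-t)\ba$ is a figure eight, which meets~$\ba$ twice and~$\bb$ once. For a suitable choice of the sign, the lifts, and the generator~$t$, one has
$$\langle\ba,\ba\rangle=\langle\bb,\bb\rangle=1-s,\qquad\langle\bb,\ba\rangle=-1,\qquad\langle\ba,\bb\rangle=s,$$
and $a$ acts by $v\mapsto v-\langle v,\ba\rangle\ba$. Thus, the vanishing arc of~$v_i$ is $\bv_i=\bb+\{i\}\ba$, and
$$\langle\bv_i,\bv_j\rangle=1-s+s\{i-j\}.$$

Over the path of~$v_i$, the vanishing arc sweeps out a thimble. A combination of thimbles with coefficients~$x_i$ defines a class in~$M_U$ if $\sum x_i\bv_i=0$, that is, if $x\in M(P)$. To intersect two such classes, shift the base point for the second one. The old $i$-th path then crosses the new $j$-th path once if $i>j$, shares its endpoint if $i=j$, and misses it if $i<j$. Hence,
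$$\kappa(x,y)=\eta\Bigl(c\sum x_i\bar y_i+\sum_{i>j}x_i\bar y_j\langle\bv_i,\bv_j\rangle\Bigr).$$
Here, $\eta=\pm1$ and $c\in\Lambda$ are local constants, the same for any sequence of positive half-twists.

We find the constants from two examples. For the sequence $(b,b)$, the cycle $(1,-1)$ is the vanishing disk of a node, with $q=-1$. The same disk generates the cycles for $(b,a,b)$, and hence for the equivalent sequence $(v_0,v_1,a)$, where the generator is $(1,-1,1)$. This gives
$$\eta(2c-1-t)=t-1=\eta(3c-2-t).$$
Therefore, $c=1$ and $\eta=-1$, which is~\eqref{eq.form}.

To construct~$e$, work over a small disk about~$0$, disjoint from the paths above. The exceptional sphere~$L$ of the center in~$F_0$ misses the curve, has square~$-1$, and meets the proper transform~$\hat F_0$ once. A meridian of~$\hat F_0$ bounds a disk in $L\sminus\hat F_0$. Hence, the cyclic covering extends over the cylinder obtained from~$\hat F_0$ by removing its points on the curve and on~$E$. The core of this cylinder has linking number~$\pm3$ with the curve. For a lift~$\tilde L$ of~$L$, the cycle $(1-t^3)\tilde L$ thus meets the preimage of the cylinder at two points of opposite signs, lying in one component. Remove these points by a tube along an arc in that component. The result is a class $e\in H_2(\tilde W)$ with $e\cdot e=-|1-t^3|^2$.
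\end{proof}

\begin{lemma}\label{lem.signs}
The modules $M(P)$ have the following properties.
\begin{enumerate}
\item If $|P|\ge5$, the values of~$\kappa$ generate the unit ideal of~$\Lambda$.
\item If $|P|\ge11$, there is an $x\in M(P)$ with $q(x)(-1)>0$.
\item If $|\zeta|=1$, $\zeta\ne\pm1$, and $|P|$ exceeds a bound depending on~$\zeta$ only, then $q(x)(\zeta)$ takes both signs on $M(P)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Translate~$P$ so that $0\in P$, and let $d=\gcd P$. The elements $\{i\}$, $i\in P$, generate the ideal $(\{d\})$. Hence, the image of the map $\Lambda^P\to\Lambda^2$ defining $M(P)$ is free of rank two, and $M(P)$ is a direct summand of corank two.

(1) Formula~\eqref{eq.form} defines a pairing on~$\Lambda^P$ whose matrix is triangular, with $-1$ on the diagonal. Modulo any maximal ideal, its restriction to $M(P)$ has rank at least $|P|-4>0$.

(2) Choose three elements of~$P$ with consecutive differences $d_1,d_2\ge5$. The vector $x=(s^{d_1}\{d_2\},-\{d_1+d_2\},\{d_1\})$ supported on them belongs to $M(P)$, and
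$$2q(x)(-1)=d_1d_2(d_1+d_2)-2(d_1^2+d_1d_2+d_2^2)>0.$$

(3) Specialize $t=\zeta$ and consider the Hermitian form $\operatorname{Re}(\kappa(x,x)/(1-\zeta))$ on~$\C^P$. The image of $M(P)\otimes\Q$ is dense in a subspace of codimension two. It therefore suffices to show that both inertia indices are at least three.

Fix~$n$. If $P$ is large enough, it has $n$ elements~$i$ for which the numbers~$s^i$ are as close to each other as we wish. On these coordinates, the matrix of our form is close to
$$-\frac12I-\frac{1+\zeta}{2(1-\zeta)}J,\qquad J=\bigl(\operatorname{sign}(i-j)\bigr)_{1\le i,j\le n}.$$
The coefficient of~$J$ is purely imaginary and nonzero. The eigenvalues of~$J$ are $\sqrt{-1}\cot((2j-1)\pi/2n)$, $1\le j\le n$. For large~$n$, the matrix thus has at least three eigenvalues of each sign.
\end{proof}

\subsection{Representing a square}
The next statement provides a vector whose value of~$q$ cancels that of a multiple of~$e$.

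\begin{proposition}\label{prop.vector}
Let $k$ be sufficiently large. For any set $P\subset[0,5k]$ of at least $[k/4]$ integers, there are $w,y\in M(P)$ and $n\in\Z$ such that
$$\kappa(w,y)=1,\qquad q(w)=n^2|1-t^3|^2.$$
\end{proposition}

\begin{proof}
Suppose that there is a sequence of counterexamples~$P_\nu$ with $k\to\infty$.

\emph{Step 1: repeated patterns.}
Fix~$l$ and cut~$P_\nu$ into groups of $l$ consecutive elements, discarding the remainder. For large~$\nu$, at least half of the groups have diameter at most~$50l$. Up to translation, there are finitely many such groups. Passing to a diagonal subsequence, we obtain sets $\Pi_l\subset\Z$, $|\Pi_l|=l$, such that, for each~$l$, the number of groups of~$P_\nu$ that are translates of~$\Pi_l$ tends to infinity.

Let $\mathcal M$ be the orthogonal sum of countably many copies of each $M(\Pi_l)$, $l\ge2$. The convex hull of a group meets the convex hulls of a bounded number of groups of any other given size. Hence, every finite subsum of~$\mathcal M$ maps isometrically to $M(P_\nu)$ for large~$\nu$. It suffices to find $w$ and~$y$ in~$\mathcal M$.

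\emph{Step 2: the values of~$q$.}
Any finite collection of vectors in~$\mathcal M$ has infinitely many pairwise orthogonal copies. Therefore, the set $\mathcal S=q(\mathcal M)$ is closed under addition. It is also closed under multiplication by $|c|^2$, $c\in\Lambda$.

By Lemma~\ref{lem.signs}(1), we can write $1=\sum\kappa(x_i,y_i)$. Placing the pairs $(x_i,y_i)$ in different summands and adding them, we obtain $x,y\in\mathcal M$ with $\kappa(x,y)=1$. By~\eqref{eq.q}, one has $1=q(x+y)-q(x)-q(y)$, so that $\mathcal S$ generates the unit ideal of~$\Lambda_+$. The same formula with $c=n(1-t)$ shows that the elements of~$\mathcal S$ take both signs at $t=1$. By Lemma~\ref{lem.signs}, they therefore take both signs at every point $\zeta\ne-1$ of the circle, and one of them is positive at~$-1$.

\emph{Step 3: if $f\in\Lambda_+$ and $f(-1)>0$, then $Nf\in\mathcal S$ for some integer $N>0$.}
Choose $q_1\in\mathcal S$ positive at~$-1$, and an open neighborhood of~$-1$ on which $q_1$ and~$f$ are positive. By compactness, we can add $q_2,\dots,q_j\in\mathcal S$ so that, at each point outside this neighborhood, the $q_i$ take both signs. We can also arrange that $\sum b_iq_i=1$ for some $b_i\in\Lambda_+$.

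At each point~$\zeta$, the value $f(\zeta)$ is a combination of the values $q_i(\zeta)$ with strictly positive coefficients~$h_i$. The correction
\begin{equation}\label{eq.correct}
h_i\ \longmapsto\ h_i+b_i\Bigl(f-\sum_lh_lq_l\Bigr)
\end{equation}
turns these constants into a solution of $f=\sum h_iq_i$ that is positive near~$\zeta$. A partition of unity gives a solution in positive continuous functions of $t+t^{-1}\in[-2,2]$. Approximate it by rational polynomials and apply~\eqref{eq.correct} again. We obtain a solution with all $h_i\in\Lambda_+\otimes\Q$ positive on the circle.

It remains to show that such a polynomial~$h$ is a nonnegative rational combination of elements $|c|^2$, $c\in\Lambda$. For a small $\eta>0$, the Fej\'er--Riesz theorem gives $h=\eta+|p|^2$ with $p\in\R[t]$. Let $p_1\in\Q[t]$ be close to~$p$ and of the same degree. The constant term of $h-|p_1|^2$ then exceeds the sum of the absolute values of the other coefficients. Hence, $h-|p_1|^2$ is a nonnegative rational combination of~$1$ and the elements $|1\pm t^i|^2$.

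\emph{Step 4: the vector~$w$.}
Choose an integer $K>0$ such that $f=K|1-t^3|^2-q(x)$ is positive at~$-1$. Take $N$ as in Step~3. Replacing it with a multiple, we can assume that $NK=n^2$. Let $(x_1,y_1),\dots,(x_N,y_N)$ be copies of $(x,y)$, and let $x'$ satisfy $q(x')=Nf$, all taken in disjoint sets of summands. For $w=x_1+\dots+x_N+x'$, one has $\kappa(w,y_1)=1$ and $q(w)=Nq(x)+Nf=n^2|1-t^3|^2$.
\end{proof}

\section{Cancellation}\label{S.cancel}

\subsection{A compressing disk}
We use two known facts.

The first is the \emph{disk embedding theorem}; see~\cite[\S5.1]{FQ} and~\cite{PRT}. Let $W$ be a connected $4$-manifold with $\pi_1(W)=\Z$, and let $\delta$ be a properly immersed disk with embedded boundary. Suppose that there is a framed immersed sphere~$g$ with vanishing equivariant self-intersection and $g\cdot\delta=1$. Then there is a locally flat embedded disk with the same framed boundary as~$\delta$, together with an immersed sphere meeting it transversally at a single point.

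The second is the \emph{uniqueness of $1$-handles}. Let $\Psi$ be a connected oriented locally flat surface in an oriented $4$-manifold, and suppose that the group of its complement is generated by a meridian. Then any two oriented surfaces obtained by attaching a $1$-handle to~$\Psi$ are related by a compactly supported ambient isotopy. The reason is that the core arcs are homotopic, hence isotopic. See~\cite{Boyle}, and~\cite{CP} for the locally flat category.

\begin{proposition}\label{prop.disk}
Let $U$ and~$P$ be as in Lemma~\ref{lem.thimbles}, and suppose that $k$ and~$P$ satisfy the hypotheses of Proposition~\ref{prop.vector}. Then $\Phi_U$ can be compressed in~$X_U$ along a locally flat disk~$\delta$ with nonseparating boundary. Moreover, some immersed sphere in $X_U\sminus\Phi_U$ meets~$\delta$ transversally at a single point.
\end{proposition}

\begin{proof}
Take $w,y,n$ from Proposition~\ref{prop.vector}, and let $x=w+ne\in M_U$. Then $q(x)=0$ and $\kappa(x,y)=1$. Replacing~$y$ with $y-q(y)x$, we also have $q(y)=0$, by~\eqref{eq.q}.

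Since $\partial x\cdot\partial y=\pm1$, the class~$\partial y$ is represented by a nonseparating simple closed curve in~$\Phi_U$; see~\cite{MP}. The space~$\tilde W$ is simply connected, so $H_2(\tilde W)=\pi_2(W)$. Therefore, $y$ is represented by an immersed disk bounded by this curve, and $g=(1-t)x$ is represented by an immersed sphere. One has $g\cdot y=1$ and $g\cdot g=0$.

Each of the quantities $q(y)$ and $g\cdot g$ has the form $\mu+\bar\mu+\chi$, where $\mu$ counts the double points and $\chi$ is the normal Euler number. For the disk, $\chi$ is taken relative to the framing given by~$\Phi_U$. Both quantities vanish, so both Euler numbers are even, and local cusp homotopies make them zero. As $\Z$ has no $2$-torsion, the equivariant self-intersection of~$g$ then vanishes as well. The disk embedding theorem now gives an embedded disk with the framing needed for the compression, and a dual sphere.
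\end{proof}

\subsection{Proof of Theorem~\ref{th.main}}\label{proof.main}
Equisingular deformations preserve the topological type of the pair. Hence, by Lemmas~\ref{lem.model} and~\ref{lem.chain}, it suffices to compare the curves of two labeled trees $T$, $T'$ that differ by a flip or a swap with at least $[k/4]$ plain passive leaves.

A pair of adjacent factors $(a,a^{-1})$ is described by the local model
$$y^2=\lambda-x_1^2+\sqrt{-1}\,x_2,\qquad x=x_1+\sqrt{-1}\,x_2,\quad y=y_1+\sqrt{-1}\,y_2.$$
For $\lambda>0$, there are two branch points of opposite signs; for $\lambda<0$, there are none. Eliminating $x_2=2y_1y_2$, we get the hyperboloid $x_1^2+y_1^2-y_2^2=\lambda$. Thus, deleting the pair amounts to compressing the surface along a disk. This disk lies over an arc joining the two branch points. The arc follows the two adjacent paths, so it can be chosen disjoint from all the other paths and from the fibers containing centers.

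By Proposition~\ref{prop.flip} and Lemma~\ref{lem.model}, there is one braided curve~$S$ with two such disks $\beta$, $\beta'$, whose compressions are fiberwise diffeomorphic to $B_T$ and~$B_{T'}$, together with their centers. The disks may intersect each other. However, both avoid the fibers over the paths to~$F_0$ and to the passive leaves, because these paths are common to the two factorizations.

Let $U$ be a thin open neighborhood of the union of the paths to~$F_0$ and to the plain passive leaves. For large~$k$, Proposition~\ref{prop.disk} gives a third disk $\delta\subset X_U$. It is disjoint from both $\beta$ and~$\beta'$. We indicate compressions of the surface $\Phi\subset X$ by subscripts.

The surface $\Psi=\Phi_{\beta\delta}$ is connected, since $\Phi_\beta$ is connected and $\partial\delta$ does not separate~$\Phi_U$. The dual sphere kills the meridian of~$\delta$. Hence, by Lemma~\ref{lem.group},
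$$\pi_1\bigl(X\sminus(\Phi_\beta\cup\delta)\bigr)=\pi_1(X\sminus\Phi_\beta)=\Z.$$
Up to homotopy equivalence, the first space is $X\sminus\Psi$ with an arc removed. Therefore, $\pi_1(X\sminus\Psi)=\Z$ is generated by a meridian.

Each of $\Phi_\beta$ and~$\Phi_\delta$ is obtained from~$\Psi$ by attaching one oriented $1$-handle. These two surfaces are therefore related by a compactly supported isotopy of~$X$. The same argument applies to $\Phi_{\beta'}$ and~$\Phi_\delta$. We conclude that $\Phi_\beta$ is isotopic to~$\Phi_{\beta'}$.

Extend this isotopy to~$\hat\Sigma$ by the identity, and compose its final map with the lifts of the two fiberwise diffeomorphisms. The resulting homeomorphism matches the proper transforms of $B_T$ and~$B_{T'}$, the curves to be contracted, and, in Series~II, the additional component. It descends to the required homeomorphism of~$\PP^2$. \qed

\section{The Galois action}\label{S.Galois}

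\subsection{Differentials with one zero}\label{differentials}
In this section, a \emph{differential} is a form
\begin{equation}\label{eq.omega}
\omega=\frac{c\,dx}{\prod_{\alpha=1}^r(x-\xi_\alpha)^{n_\alpha}},\qquad c\ne0,\quad r\ge2,
\end{equation}
with distinct poles~$\xi_\alpha$. Its \emph{degree} is $n=\sum n_\alpha$. Its \emph{type} is the list of the orders~$n_\alpha$ and residues~$\rho_\alpha$. Over an algebraically closed field, rescaling~$x$ gives~$c$ any nonzero value without changing the type.

Write a curve of one of the series~\eqref{eq.series} as $y^3-3f(x)y+2g(x)=0$, with the singular point over $x=\infty$, and put $\omega=d\log(f^3/g^2)$. All poles of~$\omega$ are simple. For the first series, there are $2k-1$ residues equal to~$3$, $3k-1$ equal to~$-2$, and one equal to~$1$. For the second series, there are $2k$ residues equal to~$3$ and $3k$ equal to~$-2$. Denote these two types by $\tau_1(k)$ and~$\tau_2(k)$. If $n$ is the number of poles, the $j$-invariant has a pole of order $n-1$ at infinity. Hence, $\omega$ vanishes there to order $n-2$ and has the form~\eqref{eq.omega}.

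Conversely, a differential of type $\tau_i(k)$ equals $d\log(f^3/g^2)$ for monic $f$, $g$ of degrees $2k$, $3k$ with simple roots. The function $f^3/g^2$ is ramified only at these roots and at infinity. The associated curve is therefore maximal, with the fibers~\eqref{eq.series}. All regions of its skeleton but one are monogons, so it is one of the curves given by trees in~\cite{D1}. Thus, the isomorphism classes of these curves correspond, Galois equivariantly, to the differentials of type $\tau_i(k)$ up to affine changes of~$x$. For each $k\ge2$, this set is finite and nonempty.

\begin{lemma}\label{lem.etale}
Consider differentials of degree~$n$ in characteristic $p\ge n$.
\begin{enumerate}
\item The residues of a differential are not all zero.
\item For fixed $c$, $\xi_1$, and orders~$n_\alpha$, the map $(\xi_2,\dots,\xi_r)\mapsto(\rho_2,\dots,\rho_r)$ has invertible Jacobian.
\end{enumerate}
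\end{lemma}

\begin{proof}
Let a rational form be regular at infinity, with poles of order at most~$p$ and zero residues. Integrating its partial fractions, we write it as $dH$, with $H(\infty)=0$. If the form is $O(x^{-N})\,dx$ and $N\le p+1$, then $H=O(x^{1-N})$.

If $\omega$ had zero residues, $H$ would have degree $n-r<n-1$ and a zero of order at least $n-1$. This proves~(1).

A vector $(\dot\xi_\alpha)$ in the kernel of the Jacobian gives a form
$$\dot\omega=\omega\sum_{\alpha\ge2}\frac{n_\alpha\dot\xi_\alpha}{x-\xi_\alpha}$$
with zero residues. Its primitive has degree at most $n-1$ and a zero of order at least~$n$. Hence, $\dot\omega=0$ and all $\dot\xi_\alpha$ vanish.
\end{proof}

\begin{lemma}\label{lem.reduction}
Consider a type of degree $n\le p$ with integral residues, such that every nonzero partial sum of the residues is prime to~$p$. If this type is realized over~$\C$, then it is realized over~$\Fp$.
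\end{lemma}

\begin{proof}
Realize the type over~$\bar\Q_p$, and choose~$x$ so that the poles are integral and not all congruent. Then $\omega/c$ reduces to a differential. Its residues are the reductions of the numbers $c^{-1}\sum\rho_\alpha$, each sum running over a congruence class of poles. By Lemma~\ref{lem.etale}(1), one of these numbers is a unit. Hence, so is~$c$.

Suppose that a class contains at least two poles, of total order $n'\ge2$. Substitute $x=\xi+\lambda x'$, with $|\lambda|_p<1$, so that these poles become integral and not all congruent. Then $\lambda^{n'-1}\omega$ reduces to a differential with zero residues, contradicting Lemma~\ref{lem.etale}(1). Thus, all poles remain distinct in the reduction.
\end{proof}

\subsection{Gluing}
Let $\Q_p^{\rm nr}$ be the maximal unramified extension of~$\Q_p$.

\begin{proposition}\label{prop.glue}
Let $w_\alpha=(w_{\alpha1},\dots,w_{\alpha n_\alpha})$, $1\le\alpha\le r$, be lists of integers with sums $p,-p,0,\dots,0$, respectively. Assume that $n_\alpha\ge2$ and $\sum n_\alpha\le p$, and that each list reduces to the residues of a differential over~$\Fp$ with simple poles. Choose $\pi_\alpha\in\bar\Q_p$ with $\pi_\alpha^{n_\alpha-1}=p$. Then there is a differential over~$\bar\Q_p$ with simple poles
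$$z_{\alpha i}=\xi_\alpha+\pi_\alpha u_{\alpha i}$$
and residues~$w_{\alpha i}$. Here, the $\xi_\alpha$ are integral and pairwise incongruent, and so are the $u_{\alpha i}$ for each fixed~$\alpha$.
\end{proposition}

\begin{proof}
Put $(\rho_\alpha)=(1,-1,0,\dots,0)$. By Gendron and Tahar~\cite[Th\'eor\`eme~1.5]{GT}, if all $n_\alpha\ge2$, then any nonzero vector with zero sum is the vector of residues of a complex differential~\eqref{eq.omega}. By Lemma~\ref{lem.reduction}, there is a differential over~$\Fp$ with orders~$n_\alpha$ and residues~$\rho_\alpha$. Normalize it so that $c=1$ and its poles~$\bar\xi_\alpha$ satisfy $\bar\xi_1=0$. For each~$\alpha$, realize~$w_\alpha$ over~$\Fp$ with poles~$\bar u_{\alpha i}$, where $\bar u_{\alpha1}=0$, and with the constant
$$c_\alpha=\prod_{\beta\ne\alpha}(\bar\xi_\alpha-\bar\xi_\beta)^{-n_\beta}.$$

We look for $\omega=p\,dx/\prod(x-z_{\alpha i})$ with $\xi_1=0$ and all $u_{\alpha1}=0$. On the remaining unknowns, we impose the same number of equations:
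$$\frac1p\sum_i\operatorname{Res}_{z_{\alpha i}}\omega=\rho_\alpha\quad(\alpha\ge2),\qquad
\operatorname{Res}_{z_{\alpha i}}\omega=w_{\alpha i}\quad(i\ge2).$$

In the first group, the left hand side is the divided difference of the function $\prod_{\beta\ne\alpha}\prod_j(x-z_{\beta j})^{-1}$ at the points~$z_{\alpha i}$. It is an integral regular function near $(\bar\xi,\bar u)$, and it reduces to the residue of $dx/\prod(x-\xi_\beta)^{n_\beta}$ at~$\xi_\alpha$. In the second group, the powers of~$\pi_\alpha$ cancel~$p$, and the left hand side reduces to
$$\prod_{\beta\ne\alpha}(\xi_\alpha-\xi_\beta)^{-n_\beta}\prod_{j\ne i}(u_{\alpha i}-u_{\alpha j})^{-1}.$$

Thus, $(\bar\xi,\bar u)$ solves the reduced system. The Jacobian is block triangular, and its diagonal blocks are invertible by Lemma~\ref{lem.etale}(2). Hensel's lemma gives a solution over $\Q_p^{\rm nr}(\pi_1,\dots,\pi_r)$. The omitted residues have the required values because of the first group of equations and the residue theorem.
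\end{proof}

\subsection{Proofs of Theorem~\ref{th.Galois} and Corollary~\ref{cor.Galois}}\label{proof.Galois}
Fix $i\in\{1,2\}$. Let $p$ be the least prime such that $p>5k$ and $p\equiv1\bmod6$; then $p\sim5k$. Put
$$k_0=(p+5)/6,\qquad\mu=2k_0-1,\qquad\nu=3k_0-1.$$
Since $3\mu-2=2\nu-3=p$, in characteristic~$p$ one has
$$d\log\frac{(x^\mu-1)^3}{x^2}=\frac{2\,dx}{x(x^\mu-1)},\qquad
d\log\frac{x^3}{(x^\nu-1)^2}=\frac{-3\,dx}{x(x^\nu-1)}.$$
Take the corresponding lists $w_1=(3,\dots,3,-2)$ and $w_2=(3,-2,\dots,-2)$. Their sums are $p$ and~$-p$, and together they form the type $\tau_2(k_0)$.

Let $\mathcal L$ be the set of primes $\ell\equiv4\bmod5$ with $\ell\le1.8\sqrt{k\log k}$, and put $k_\ell=(\ell+1)/5$. By the prime number theorem for arithmetic progressions,
$$\sum_{\ell\in\mathcal L}k_\ell\sim0.162\,k,\qquad\sum_{\ell\in\mathcal L}\log\ell\sim0.45\sqrt{k\log k}.$$
Since $k-k_0\sim k/6$, the number $k_*=k-k_0-\sum k_\ell$ is at least two for large~$k$. For the remaining lists, take $\tau_2(k_\ell)$, $\ell\in\mathcal L$, and $\tau_i(k_*)$. The partial sums of each of these lists are smaller than~$p$ in absolute value. By Lemma~\ref{lem.reduction}, the lists are realized over~$\Fp$. Proposition~\ref{prop.glue} now gives a differential~$\omega$ of type $\tau_i(k)$. As there are finitely many classes of this type, the class of~$\omega$ is defined over~$\bar\Q$.

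The list $\tau_2(k_\ell)$ has length $\ell+1$, so its parameter~$\pi_\ell$ satisfies $\pi_\ell^\ell=p$. The inertia group $\operatorname{Gal}(\bar\Q_p/\Q_p^{\rm nr})$ maps onto the product of the groups of $\ell$-th roots of unity, $\ell\in\mathcal L$, by $\sigma\mapsto(\sigma\pi_\ell/\pi_\ell)$. We claim that the stabilizer of the class of~$\omega$ lies in the kernel.

Let an affine map~$\phi$ take the poles of~$\omega$ to those of~$\sigma\omega$, preserving the residues. Both sets are integral and have $p$-adic diameter one, so $\phi$ has integral coefficients and unit slope. Its reduction fixes $\bar\xi_1$ and~$\bar\xi_2$, since these are the only classes with total residues $p$ and~$-p$. Hence, the reduction is the identity.

It follows that, for the list $\tau_2(k_\ell)$, the configuration $(\bar u_{\ell j})$ is taken to a translate of itself, with the residues preserved, by the multiplication by $\sigma\pi_\ell/\pi_\ell$. If this root of unity were nontrivial, the configuration would have a rotational symmetry of prime order $\ell=5k_\ell-1$. There would then be at least $\ell$ poles with the same residue. There are at most $3k_\ell<\ell$ such poles, and the claim follows.

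Thus, the class of~$\omega$ has at least $\prod_{\ell\in\mathcal L}\ell\ge G(k)$ conjugates. This proves Theorem~\ref{th.Galois} and the first statement of Corollary~\ref{cor.Galois}.

The construction of the rigid plane curves in~\cite[\S8]{D1} from curves of the second series commutes with Galois conjugation. The plane curve determines the trigonal one, through the $j$-invariant of the pencil of lines at its unique point of multiplicity $2k-2$. This proves the second statement. \qed

\subsection{Open problems}
We do not know whether the curves in Theorem~\ref{th.main} are smoothly equivalent away from their singular points. The proof of that theorem uses the class~$e$, which is negative at $t=-1$ and comes from the center in~$F_0$. It therefore does not cover the rigid plane curves of~\cite[\S8]{D1}, nor the pairs $(\Sigma_k,B_T\cup E)$. Finally, it remains open whether the series~\eqref{eq.series} contain Galois orbits of exponential size.

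\begin{thebibliography}{99}

\bibitem{BCHS} B.~J.~Birch, S.~Chowla, M.~Hall, A.~Schinzel, \emph{On the difference $x^3-y^2$}, Norske Vid. Selsk. Forh. \textbf{38} (1965).

\bibitem{Boyle} J.~Boyle, \emph{Classifying $1$-handles attached to knotted surfaces}, Trans. Amer. Math. Soc. \textbf{306} (1988).

\bibitem{CP} A.~Conway, M.~Powell, \emph{Embedded surfaces with infinite cyclic knot group}, Geom. Topol. \textbf{27} (2023); arXiv:2009.13461.

\bibitem{D1} A.~Degtyarev, \emph{Zariski $k$-plets via dessins d'enfants}, Comment. Math. Helv. \textbf{84} (2009); arXiv:0710.0279.

\bibitem{D2} A.~Degtyarev, \emph{Transcendental lattice of an extremal elliptic surface}, arXiv:0907.1809.

\bibitem{D3} A.~Degtyarev, \emph{Hurwitz equivalence of braid monodromies and extremal elliptic surfaces}, arXiv:0911.0278.

\bibitem{FQ} M.~H.~Freedman, F.~Quinn, \emph{Topology of $4$-manifolds}, Princeton University Press, 1990.

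\bibitem{GT} Q.~Gendron, G.~Tahar, \emph{Diff\'erentielles \`a singularit\'es prescrites}, arXiv:1705.03240; see also arXiv:2103.03165.

\bibitem{Kamada} S.~Kamada, \emph{Braid and knot theory in dimension four}, Amer. Math. Soc., 2002.

\bibitem{KK} V.~Kharlamov, Vik.~S.~Kulikov, \emph{Diffeomorphisms, isotopies, and braid monodromy factorizations of plane cuspidal curves}, C. R. Acad. Sci. Paris \textbf{333} (2001).

\bibitem{KT} Vik.~S.~Kulikov, M.~Teicher, \emph{Braid monodromy factorizations and diffeomorphism types}, Izv. Math. \textbf{64} (2000).

\bibitem{MP} W.~H.~Meeks, J.~Patrusky, \emph{Representing homology classes by embedded circles on a compact surface}, Illinois J. Math. \textbf{22} (1978).

\bibitem{PZ} F.~Pakovich, A.~Zvonkin, \emph{Minimum degree of the difference of two polynomials over~$\Q$, and weighted plane trees}, arXiv:1306.4141.

\bibitem{PRT} M.~Powell, A.~Ray, P.~Teichner, \emph{The $4$-dimensional disc embedding theorem and dual spheres}, arXiv:2006.05209.

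\bibitem{RS} P.~Ren, E.~Shustin, \emph{Anti-Zariski pairs}, arXiv:2606.20268.

\bibitem{Rudolph} L.~Rudolph, \emph{Some topologically locally-flat surfaces in the complex projective plane}, Comment. Math. Helv. \textbf{59} (1984).

\bibitem{Squier} C.~C.~Squier, \emph{The Burau representation is unitary}, Proc. Amer. Math. Soc. \textbf{90} (1984).

\bibitem{Sunukjian} N.~Sunukjian, \emph{Surfaces in $4$-manifolds: concordance, isotopy, and surgery}, Int. Math. Res. Not. (2015).

\bibitem{Zapponi} L.~Zapponi, \emph{Galois action on diameter four trees}, arXiv:math/0108031.

\end{thebibliography}

\end{document}
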